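# Estimation in models driven by fractional Brownian motion: all Hurst indices and square integrable weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve $dX=\sigma(X)\,dB+\mu(X)\,dt$, where $B$ is a fractional Brownian motion of index $H$, and let $X_\varepsilon$ be its regularization at scale $\varepsilon$. Berzin and León obtained a central limit theorem for $\int h(X_\varepsilon)|\ddot X_\varepsilon|^k$ when $H>1/2$, $k\ge1$ and $h,\sigma\in C^4$. We prove one for all $0<H<1$, all $k\geq0$, all $h\in L^2_{\rm loc}$ and all positive $\sigma\in C^r$, $r>1/(2H)$. The centering contains $\lfloor 1/(4H)\rfloor$ correction terms, which extrapolation removes. The exponent $2$ is optimal, and so is $1/(2H)$ when $k>1$. For every $H$ we deduce an estimator of $H$ with error of order $\sqrt\varepsilon$ and a pointwise estimator of $\sigma(\cdot)$ with error of order $\varepsilon^{r/(2r+1)}$.

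## 1. Introduction

Let $B$ be a fractional Brownian motion (fBm) with Hurst index $0<H<1$, and consider
$$X(t)=c+\int_0^t\sigma(X(u))\,dB(u)+\int_0^t\mu(X(u))\,du. \tag{1}$$
The function $\sigma(\cdot)$ is to be estimated from the convolution $X_\varepsilon$ of $X$ with a kernel of width $\varepsilon$. After normalization, $\int h(X_\varepsilon)|\ddot X_\varepsilon|^k\,du$ converges to $\int h(X)\sigma^k(X)\,du$. Berzin and León [3, Theorem 3.9] showed that the error, divided by $\sqrt\varepsilon$, has a mixed Gaussian limit. They assumed $H>1/2$, $k\ge1$, $h,\sigma\in C^4$, and several global bounds. Discrete observations are treated in [2].

The closest other results concern discrete power variations. The central limit theorems of Corcuera, Nualart and Woerner [5] and of Hu, Nualart and Zhou [8] need weights that are Hölder continuous in time of order greater than $1/2$. For smooth functions of fBm as weights, a change of regime at $H=1/4$ is described in [13, 15], and Liu and Tindel [10] extended the theory to controlled weights.

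Liu and Wang [11] treat the $k$-variation of a process controlled by fBm with $H\le1/2$. They obtain a central limit theorem for $H>1/4$ and $k\in\{2\}\cup[3,\infty)$. For $k\in\{2,4\}\cup[5,\infty)$ they obtain a biased one at $H=1/4$, and for $H<1/4$ a limit in probability at the slower rate $\varepsilon^{2H}$. Their processes are more general than (1), but the method rests on pathwise Taylor expansions of the weights.

In Section 3.1 we extend the theorem of [3] to every $H$ and $k$, with no smoothness assumption on $h$. For $H<1/4$ we go beyond the term of order $\varepsilon^{2H}$ and expand the functional down to its Gaussian fluctuation. In Section 3.2 we construct estimators of $H$ and $\sigma(\cdot)$ when both are unknown; this was done in [3, Theorem 3.2] for four parametric models with $H>1/2$. Section 3.3 is devoted to the optimality of the hypotheses.

The proof uses the Fourier transform in the space variable. This is classical for occupation measures [6], and Altmeyer [1] used it for Riemann sums of functions in Sobolev spaces. We also use local nondeterminism [17] and the local independence of fBm due to Norros and Saksman [12], and we prove the forms that we need. The drift is removed by a change of measure, as in [3]. The main new ingredient is Lemma 3.1(c), which gives a centering for which the error is bounded by an $L^2$ norm alone.

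## 2. Hypotheses and notation

We take $B$ two-sided, with $\mathbb E(B(t)-B(s))^2=|t-s|^{2H}$. The normalization of [3] differs by a constant that can be absorbed in $\sigma$. Set
$$\gamma=\frac1{2H},\qquad J=\Big\lfloor\frac1{4H}\Big\rfloor,\qquad \delta=\varepsilon^H,\qquad\text{so that }\delta^\gamma=\sqrt\varepsilon .$$
Let $U$ be an open interval containing $c$. For noninteger $r$, $C^r$ is the usual Hölder class. We assume:

**(H1)** $\sigma$ is positive and locally $C^r$ on $U$, for some $r>\gamma$.

**(H2)** $\mu$ is Borel and locally bounded on $U$. If $H>1/2$, then $\mu/\sigma$ is locally Hölder of some order greater than $1-\gamma$.

By a solution of (1) we mean a continuous $U$-valued process on $[0,2]$, adapted to $B$, such that
$$Y(t):=\int_c^{X(t)}\frac{dx}{\sigma(x)}=B(t)+\int_0^t\frac\mu\sigma(X(u))\,du. \tag{2}$$
By the chain rule, this is the pathwise solution when $H>1/2$. For $H\le1/2$ and smooth coefficients it is the Stratonovich (Doss–Sussmann) solution. Thus $X=K(Y)$, where $K'=\sigma\circ K$ and $K(0)=c$. Stable convergence refers to the $\sigma$-field generated by $X$.

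Let $\varphi$ be a $C^2$ probability density supported in $[-1,1]$. Define
$$X_\varepsilon(u)=\int\varphi(s)X(u-\varepsilon s)\,ds,\qquad s_H^2=\operatorname{Var}\int\varphi''(s)B(s)\,ds,\qquad \chi=\varphi''/s_H .$$
Let $N$ be standard Gaussian and $m_k=\mathbb E|N|^k$. For $k\ge0$ and $0<\varepsilon<1/2$ we study
$$V_\varepsilon(h)=\frac1{m_k}\int_{2\varepsilon}^1h(X_\varepsilon(u))\Big|\frac{\varepsilon^{2-H}\ddot X_\varepsilon(u)}{s_H}\Big|^kdu,\qquad I_0(h)=\int_0^1h(X(u))\sigma^k(X(u))\,du. \tag{3}$$
In [3] the first integral starts at $0$, with $X=c$ at negative times. For locally bounded $h$ the difference is almost surely $o(\sqrt\varepsilon)$, since $X$ is Hölder of every order less than $H$.

Put
$$Z_\varepsilon(u)=\varepsilon^{-H}\int\chi(s)B(u-\varepsilon s)\,ds,\qquad g(x)=\frac{|x|^k}{m_k}-1,\qquad \tilde g(z)=\mathbb E\big[g(N)e^{zN-z^2/2}\big].$$
The function $\tilde g$ is entire and even, and $\tilde g(z)=kz^2/2+O(z^4)$ at $0$.

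Since $\chi$ annihilates affine functions, the covariances of the processes $Z_{2^{-i}}$ are $O(|t|^{2H-4})$ at lag $t$, hence integrable. Also $g$ is even and centered. The Breuer–Major theorem, in the joint form provided by the Peccati–Tudor theorem ([14, Chapters 6 and 7]; compare [3, Theorem 2.2]), therefore gives
$$\Big(\varepsilon^{-1/2}\int_0^tg(Z_{2^{-i}\varepsilon}(u))\,du\Big)_{i\ge0,\ t\ge0}\Longrightarrow (W_i(t))_{i\ge0,\ t\ge0}. \tag{4}$$
The convergence is that of finite-dimensional distributions, and it is stable with respect to $B$. The limit is a multidimensional Brownian motion independent of $B$, with
$$\mathbb E[W_i(1)W_j(1)]=\int_{\mathbb R}\mathbb E\big[g(Z_{2^{-i}}(t))g(Z_{2^{-j}}(0))\big]\,dt .$$

We write $\hat q(\xi)=\int e^{-i\xi x}q(x)\,dx$. The norm of the Sobolev space $\mathcal W^s=W^{s,2}(\mathbb R)$ is $\|\cdot\|_s$, so $\|\cdot\|_0$ is the norm of $L^2(\mathbb R)$. The norm of $L^2(\mathbb P)$ is $\|\cdot\|_{\mathbb P}$. The constant $C$ may change from line to line.

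## 3. Results

### 3.1. Functional estimation of $\sigma(\cdot)$

**Theorem 3.1.** *Let $0<H<1$ and $k\ge0$, and assume (H1) and (H2). For $h\in L^2_{\rm loc}(U)$ there are random variables $I_1(h),\dots,I_J(h)$, linear in $h$ and measurable with respect to $X$, such that*
$$R_\varepsilon(h):=V_\varepsilon(h)-\sum_{j=0}^J\varepsilon^{2jH}I_j(h)$$
*has the following properties.*

(1) *Stably, and jointly for finitely many $i\ge0$ and $h$,*
$$\frac1{\sqrt\varepsilon}R_{2^{-i}\varepsilon}(h)\Longrightarrow\int_0^1h(X(u))\sigma^k(X(u))\,dW_i(u).$$

(2) *For each compact $Q\subset U$, the variables $\varepsilon^{-1/2}R_\varepsilon(h)$ are bounded in probability, uniformly in $\varepsilon$ and in $h$ supported in $Q$ with $\|h\|_0\le1$.*

For $H>1/4$ there are no correction terms. Otherwise Richardson extrapolation eliminates them (for bias corrections in a different fractional model, see [4]). Define
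$$\sum_{i=0}^Jd_ix^i=\prod_{j=1}^J\frac{x-2^{-2jH}}{1-2^{-2jH}},\qquad \overline V_\varepsilon=\sum_{i=0}^Jd_iV_{2^{-i}\varepsilon},\qquad\overline W=\sum_{i=0}^Jd_iW_i. \tag{5}$$
The polynomial equals $1$ at $x=1$ and vanishes at $2^{-2jH}$ for $1\le j\le J$. Hence $\overline V_\varepsilon-I_0=\sum_i d_iR_{2^{-i}\varepsilon}$, which gives the next statement.

**Corollary 3.1.** *Under (H1) and (H2), for all $0<H<1$, $k\ge0$ and $h\in L^2_{\rm loc}(U)$,*
$$\frac{\overline V_\varepsilon(h)-I_0(h)}{\sqrt\varepsilon}\Longrightarrow\int_0^1h(X(u))\sigma^k(X(u))\,d\overline W(u)\quad\text{stably}.$$
*The uniform bound of Theorem 3.1(2) holds for the left-hand side.*

**Remark.** Theorem 3.1 contains Theorem 3.9 of [3]. It also gives the central limit theorem conjectured in Remark 4 following that theorem, for $dX=\sigma X\,dB+\mu\,dt$ with $c\ne0$ and $\mu c\ge0$. Indeed $X$ keeps the sign of $c$, so we may apply it to $|X|$ with $U=(0,\infty)$ and $h\equiv1$.

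**Proof of Theorem 3.1.** Until Step 4 we suppose that $X=K(B)$, where $K:\mathbb R\to\mathbb R$, $\inf K'>0$, and $K'$ has finite $C^r(\mathbb R)$ norm. We also suppose that $f=h\circ K$ is in $L^2$ and is supported in a fixed compact set. Decreasing $r$, we may assume $\gamma<r<\lfloor\gamma\rfloor+1$. Put $q=(K')^kf$.

*Step 1: local functionals.* The path
$$\omega_u(s)=\delta^{-1}\big(B(u-\varepsilon s)-B(u)\big),\qquad |s|\le1,$$
is an fBm on $[-1,1]$. Let $\omega$ denote a generic such path, and let $Z=Z(\omega)=\int\chi\omega$. We show in the Appendix that the Gaussian space of $\omega$ contains a variable $A=A(\omega)$ with
$$\operatorname{Cov}(A,\omega(s))=-\tfrac12|s|^{2H}. \tag{6}$$
For a measurable $\Phi(x,\omega)$ with $\|\Phi\|^2:=\mathbb E\|\Phi(\cdot,\omega)\|_0^2<\infty$, and for $p\in L^2(\mathbb R)$, set
$$S_\varepsilon(\Phi)=\int_{2\varepsilon}^1\Phi(B(u),\omega_u)\,du,\qquad \Lambda(p)=\int_0^1p(B(u))\,du .$$
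Define $T_\delta\Phi\in L^2(\mathbb R)$ by
$$\widehat{T_\delta\Phi}(\xi)=\mathbf 1_{\{|\delta\xi|\le1\}}\,\tau_{\delta\xi}\big(\hat\Phi(\xi,\cdot)\big),\qquad \tau_\lambda(F)=\frac{\mathbb E[F(\omega)e^{i\lambda A}]}{\mathbb E[e^{i\lambda A}]}, \tag{7}$$
and let $\mathcal N_\varepsilon(\Phi)=S_\varepsilon(\Phi)-\Lambda(T_\delta\Phi)$. The three lemmas of this section are proved in the Appendix.

**Lemma 3.1.**

(a) $\mathbb E|S_\varepsilon(\Phi)|\le C\int\mathbb E|\Phi(x,\omega)|\,dx$.

(b) $\|S_\varepsilon(\Phi)\|_{\mathbb P}^2\le C\varepsilon\|\Phi\|^2+C\,\mathbb E\|\Phi(\cdot,\omega)\|^2_{-\gamma}$ *and* $\|\Lambda(p)\|_{\mathbb P}\le C\|p\|_{-\gamma}$. *In particular $\Lambda$ extends continuously to $\mathcal W^{-\gamma}$.*

(c) *If $H\le1/2$, or if $\Phi$ depends on $\omega$ only through $Z$, then* $\|\mathcal N_\varepsilon(\Phi)\|_{\mathbb P}\le C\sqrt\varepsilon\,\|\Phi\|$.

**Lemma 3.2.** *Let $q\in L^2(\mathbb R)$ and $\Phi_0=q(x)|Z|^k/m_k$. Then $\varepsilon^{-1/2}\mathcal N_{2^{-i}\varepsilon}(\Phi_0)\Rightarrow\int_0^1q(B)\,dW_i$ stably, jointly for finitely many $i$ and $q$.*

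We have $I_0(h)=\Lambda(q)$ and $V_\varepsilon(h)=S_\varepsilon(\Phi_\delta)$, where $\Phi_\delta=f(\theta)|\Psi|^k/m_k$ and
$$\theta=K^{-1}\Big(\int\varphi(s)K(x+\delta\omega(s))\,ds\Big),\qquad \Psi=\int\chi(s)\omega(s)\int_0^1K'(x+t\delta\omega(s))\,dt\,ds. \tag{8}$$
Here we used $\int\chi=0$. Because $\varphi$ is a probability density,
$$|\theta-x|\le|\delta|\|\omega\|_\infty,\qquad \partial_x\theta=\frac{\int\varphi\,K'(x+\delta\omega)}{K'(\theta)}\in[C^{-1},C],\qquad|\Psi|\le C\|\omega\|_\infty. \tag{9}$$
Thus $\|\Phi_\delta\|\le C\|f\|_0$. Moreover $\|\Phi_\delta-\Phi_0\|\to0$, by dominated convergence if $f$ is continuous and by density in general. From (9) and Lemma 3.1(a) we also get
$$\mathbb E|V_\varepsilon(h)|\le C\|h\|_{L^1}. \tag{10}$$

Call a random variable depending on $\varepsilon$ and $f$ *negligible* if its $L^1(\mathbb P)$ norm is at most $C\sqrt\varepsilon\|f\|_0$ and is $o(\sqrt\varepsilon)$ for each fixed $f$. We shall prove that
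$$R_\varepsilon(h)-\mathcal N_\varepsilon(\Phi_0)\ \text{ is negligible}. \tag{11}$$
Both assertions then follow, in the present setting, from Lemmas 3.1(c) and 3.2.

*Step 2: the case $H\le1/2$.*

**Lemma 3.3.** *Let $H\le1/2$. There are bounded operators $D_j:L^2\to\mathcal W^{-2j}$, $0\le j\le J$, with $D_0f=q$, such that*
$$\Big\|T_\delta\Phi_\delta-\sum_{j=0}^J\delta^{2j}D_jf\Big\|_{-\gamma}\le C\delta^\gamma\|f\|_0 .$$
*For each fixed $f$ the left-hand side is $o(\delta^\gamma)$.*

Since $2j\le\gamma$, we may define $I_j(h)=\Lambda(D_jf)$. Then
$$R_\varepsilon(h)-\mathcal N_\varepsilon(\Phi_0)=\mathcal N_\varepsilon(\Phi_\delta-\Phi_0)+\Lambda\Big(T_\delta\Phi_\delta-\sum_j\delta^{2j}D_jf\Big).$$
Both terms are negligible by Lemmas 3.1 and 3.3.

*Step 3: the case $H>1/2$.* Now $J=0$ and $\gamma<r<1$. Let $w=(K')^k$ and write $\Phi_\delta-\Phi_0=\Phi'+\Phi''$, where
$$m_k\Phi'=f(\theta)w(x)\big(|\Psi/K'(x)|^k-|Z|^k\big),\qquad m_k\Phi''=(f(\theta)-f(x))\,w(x)|Z|^k .$$

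If $k=0$, then $\Phi'=0$. Otherwise let $\eta=\delta^{r'}$ with $\gamma<r'<r$. We have $\sup_x|\Psi/K'(x)-Z|\le C\delta^r\|\omega\|_\infty^{1+r}$. This is at most $\eta$ outside an event whose probability is smaller than every power of $\delta$. Furthermore
$$\mathbb E\sup_{|t|\le\eta}\big||Z+t|^k-|Z|^k\big|\le\mathbb E\int_{Z-\eta}^{Z+\eta}k|z|^{k-1}dz\le C\eta .$$
Lemma 3.1(a) and (9) give $\mathbb E|S_\varepsilon(\Phi')|\le C\delta^{r'}\|f\|_{L^1}$. So this term is negligible.

For $\Phi''$, let $\vartheta$ be the inverse of $x\mapsto\theta$ and put $D=\delta\|\omega\|_\infty$. For a test function $\psi$,
$$\langle(f\circ\theta-f)w,\psi\rangle=\langle f,\ \vartheta'\,(w\circ\vartheta)(\psi\circ\vartheta)-w\psi\rangle .$$
By (9), $|\vartheta'\,w\circ\vartheta-w|\le C\min(1,D^r)\le CD^\gamma$. The norm $\|\psi\circ\vartheta-\psi\|_0$ is bounded both by $C\|\psi\|_0$ and by $CD\|\psi\|_1$, hence by $CD^\gamma\|\psi\|_\gamma$ by interpolation. Therefore
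$$\|(f\circ\theta-f)w\|_{-\gamma}\le CD^\gamma\|f\|_0 ,$$
and Lemma 3.1(b) gives $\|S_\varepsilon(\Phi'')\|_{\mathbb P}\le C\sqrt\varepsilon\|f\|_0$. For $f\in\mathcal W^1$ it gives $\|S_\varepsilon(\Phi'')\|_{\mathbb P}\le C\|\Phi''\|\le C\delta\|f\|_1=o(\sqrt\varepsilon)$. By density, $S_\varepsilon(\Phi'')$ is negligible.

Finally, $T_\delta\Phi_0-q$ is obtained from $q$ by the Fourier multiplier
$$\mathbf 1_{\{|\delta\xi|\le1\}}\big(1+\tilde g(i\delta\xi\operatorname{Cov}(A,Z))\big)-1,$$
whose modulus is at most $C\min(1,\delta^2\xi^2)$. By Lemma 3.1(b) and dominated convergence, $\Lambda(T_\delta\Phi_0-q)$ is negligible. This proves (11).

*Step 4: drift and localization.* We first check that the law of $Y$ on $[0,2]$ is absolutely continuous with respect to that of $B$.

Write $B(t)=\int_0^tK_H(t,s)\,dW(s)$, the usual Volterra representation by a Brownian motion $W$. Consider an adapted process $\beta$ whose paths are bounded and, if $H>1/2$, Hölder of order greater than $H-1/2$. The inversion formulas for $K_H$ give $\int_0^t\beta=\int_0^tK_H(t,s)v(s)\,ds$, with $v$ adapted and $\int_0^2v^2<\infty$ almost surely [16]. For such a $v$, the law of $W+\int_0^\cdot v$ is absolutely continuous with respect to Wiener measure [9, Chapter 7]. By (2), $X$ is Hölder of every order less than $H$. Hence (H2) allows us to take $\beta=(\mu/\sigma)(X)$, and the claim follows.

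Exhaust $K^{-1}(U)$ by increasing compact intervals $O_n$. The events $\Omega_n=\{Y([0,2])\subset O_n\}$ increase to an event of probability one. On $\Omega_n$, the variables in (3) do not change if we replace $f$ by $f\mathbf 1_{O_n}$ and modify $K$ outside $O_n$ to meet our initial assumptions. Stable convergence and uniform boundedness in probability are preserved under an absolutely continuous change of law. So both assertions hold on each $\Omega_n$.

The variables $I_j(h)$ obtained for different $n$ are consistent, because assertion (1) determines them. This is immediate when $2jH<1/2$. When $2jH=1/2$, $I_j(h)$ is the conditional mean, given $X$, of the stable limit of $\varepsilon^{-1/2}(V_\varepsilon-\sum_{l<j}\varepsilon^{2lH}I_l)(h)$. Letting $n\to\infty$ ends the proof. $\square$

### 3.2. Simultaneous estimators of $H$ and of $\sigma(\cdot)$

Suppose now that $H$ is unknown, and fix $k>0$. Put
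$$M(\varepsilon)=\int_{2\varepsilon}^1|\varepsilon^2\ddot X_\varepsilon|^k\,du,\qquad \widehat H_0=\frac1k\log_2\frac{M(\varepsilon)}{M(\varepsilon/2)},\qquad\widehat J=\Big\lfloor\frac1{4\widehat H_0}+\frac1{\log(1/\varepsilon)}\Big\rfloor .$$
For $0<a<1$, let $\overline V{}^{\,a}_\varepsilon$ be given by (3) and (5) with $(a,\widehat J)$ in place of $(H,J)$. Let $\widehat H$ be the root closest to $\widehat H_0$ of the equation
$$\overline V{}^{\,a}_\varepsilon(1)=\overline V{}^{\,a}_{\varepsilon/2}(1),$$
and put $\widehat V_\varepsilon=\overline V{}^{\,\widehat H}_\varepsilon$. Estimators are given an arbitrary value wherever they are undefined.

To estimate $\sigma$ at a point $x_0\in U$, let
$$b=\varepsilon^{1/(2r+1)},\qquad h_i(x)=\frac1b\Big(\frac{x-x_0}b\Big)^i\mathbf 1_{\{|x-x_0|\le b\}}.$$
For $0\le i,j\le\lceil r\rceil-1$, put $\hat v_i=\widehat V_\varepsilon(h_i)$. Let $\widehat\Gamma_{ij}$ be $\widehat V_\varepsilon(h_{i+j})$ computed with the power $0$ in place of $k$, keeping the same $\widehat H$ and $\widehat J$. The local polynomial estimator is $\hat\sigma(x_0)=|(\widehat\Gamma^{-1}\hat v)_0|^{1/k}$.

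**Theorem 3.2.** *Assume (H1) and (H2), and let $0<H<1$ and $h\in L^2_{\rm loc}(U)$.*

(1) *Stably,*
$$\Big(\frac{\widehat H-H}{\sqrt\varepsilon},\ \frac{\widehat V_\varepsilon(h)-I_0(h)}{\sqrt\varepsilon\log(1/\varepsilon)}\Big)\Longrightarrow\big(\Xi,\ kI_0(h)\,\Xi\big),\qquad \Xi=\frac{\sum_id_i\int_0^1\sigma^k(X)\,d(W_i-W_{i+1})}{k\,I_0(1)\log2}.$$

(2) *The process $X$ has a continuous occupation density $L$ on the time interval $[0,1]$. On $\{L(x_0)>0\}$,*
$$\hat\sigma(x_0)-\sigma(x_0)=O_{\mathbb P}\big(\varepsilon^{r/(2r+1)}\big).$$

**Remark.** The rate in (2) does not depend on $H$. It is the classical rate for a Brownian diffusion sampled with step $\varepsilon$ [7].

**Proof of Theorem 3.2.** (1) Since $M(\varepsilon)=m_ks_H^k\varepsilon^{kH}V_\varepsilon(1)$, Theorem 3.1 gives $\widehat H_0-H=O_{\mathbb P}(\varepsilon^{2H}+\sqrt\varepsilon)$. Hence $\mathbb P(\widehat J=J)\to1$, even when $1/(4H)$ is an integer.

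Replacing $H$ by $a$ in (3) multiplies $V_\varepsilon$ by $(s_H/s_a)^k\varepsilon^{k(H-a)}$. On $\{\widehat J=J\}$, the equation for $\widehat H$ therefore reads
$$F_\varepsilon(a):=\sum_id_i(a)2^{ik(a-H)}\big[2^{k(a-H)}V_{2^{-i-1}\varepsilon}(1)-V_{2^{-i}\varepsilon}(1)\big]=0 .$$
In probability, $F_\varepsilon$ converges in $C^1$ near $H$ to
$$I_0(1)\big(2^{k(a-H)}-1\big)\sum_id_i(a)2^{ik(a-H)} .$$
This function vanishes at $H$, with derivative $kI_0(1)\log2>0$. So, with probability tending to one, $F_\varepsilon$ has exactly one root in a small fixed neighborhood of $H$. This root tends to $H$ and equals $\widehat H$. By the mean value theorem,
$$\widehat H-H=\frac{\overline V_\varepsilon(1)-\overline V_{\varepsilon/2}(1)}{kI_0(1)\log2+o_{\mathbb P}(1)} ,$$
and Theorem 3.1 gives the first component.

Since $s_a$ and $d_i(a)$ are smooth in $a$,
$$\widehat V_\varepsilon(h)=\sum_i\Big[d_i\big(1+k(\widehat H-H)\log(1/\varepsilon)\big)+O_{\mathbb P}(\sqrt\varepsilon)\Big]V_{2^{-i}\varepsilon}(h), \tag{12}$$
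where the brackets do not depend on $h$. The joint convergence follows.

(2) Fractional Brownian motion has a continuous occupation density [6]. By Step 4 so does $Y$, and hence so does $X=K(Y)$.

We have $\|h_i\|_0\le Cb^{-1/2}$ and $\|h_i\|_{L^1}\le2$. By (10) and Step 4, $V_{2^{-l}\varepsilon}(h_i)=O_{\mathbb P}(1)$. Note that $\sqrt{\varepsilon/b}=b^r$ and $\sqrt\varepsilon\log(1/\varepsilon)=o(b^r)$. The uniform bound of Corollary 3.1 and (12) thus give
$$\widehat\Gamma_{ij}=\int_{-1}^1t^{i+j}L(x_0+bt)\,dt+O_{\mathbb P}(b^r),\qquad\hat v_i=\int_{-1}^1t^i(\sigma^kL)(x_0+bt)\,dt+O_{\mathbb P}(b^r).$$
Taylor's formula for $\sigma^k$ yields $\hat v=\widehat\Gamma\alpha+O_{\mathbb P}(b^r)$, where $\alpha_j=b^j(\sigma^k)^{(j)}(x_0)/j!$. The matrix $\widehat\Gamma$ converges to $L(x_0)$ times a positive definite matrix, and the assertion follows. $\square$

### 3.3. Optimality of the hypotheses

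**Theorem 3.3.** *Let $\mu\equiv0$, $c=0$ and $U=\mathbb R$.*

(1) *Let $\sigma\equiv1$, $k>0$ and $1\le p<2$. There is a compactly supported $h\in L^p$ for which $\varepsilon^{-1/2}(\overline V_\varepsilon(h)-I_0(h))$ is not bounded in probability as $\varepsilon\to0$.*

(2) *Let $k>1$ and $0<r<1/(2H)$. The same failure occurs for some $\sigma\in C^r$ with $1/2\le\sigma\le3/2$ and some compactly supported $h\in L^2$.*

(3) *Let $\sigma\equiv1$, $H\le1/4$ and $h\in C_c^\infty$. Then*
$$I_1(h)=\frac{k\varrho^2-\nu}2\int_0^1h''(B(u))\,du,$$
*where $\nu=\frac12\iint\varphi(s)\varphi(t)|s-t|^{2H}ds\,dt>0$ and $\varrho=-\frac12\iint\chi(s)\varphi(t)|s-t|^{2H}ds\,dt$. Thus the corrections cannot be omitted, except possibly for one value of $k$.*

**Proof.** We use the Banach–Steinhaus theorem in the following form. If a sequence of continuous linear maps from a Banach space to $L^0(\mathbb P)$ is bounded in probability at each point, then it is uniformly bounded in probability on the unit ball. In (1) and (2), continuity follows from (10), which needs only $C^{-1}\le K'\le C$, and from $\mathbb E|I_0(h)|\le C\|h\|_{L^1}$.

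(1) We first check that $\overline W\neq0$. The second chaos contributes to its variance a positive multiple of
$$\int\Big(\sum_id_i4^{iH}|\hat\chi(2^{-i}y)|^2\Big)^2|y|^{-2-4H}dy .$$
The functions $|\hat\chi(2^{-i}\cdot)|^2$ are linearly independent, since their inverse Fourier transforms have compact supports of different diameters. So the integral is positive.

Suppose the assertion is false. By Banach–Steinhaus and Corollary 3.1, the variables $\int h(B)\,d\overline W$ are then bounded in probability over all bounded $h$ in the unit ball of $L^p[-1,1]$. But for $h=(2b)^{-1/p}\mathbf 1_{[-b,b]}$ and $b\to0$, we have $\int_0^1h^2(B)\,du\to\infty$ on $\{L(0)>0\}$. This event has positive probability, a contradiction.

(2) Fix $r<r'<\gamma$ and $r'/\gamma<b<1$. Fix also a smooth $\eta\ge0$ supported in $[-1,1]$ with $\eta(0)>0$. Starting from $K_0(x)=x$, define
$$K_j(x)=K_{j-1}(x)+\frac{a_j}{\lambda_j}\sin(\lambda_jx),\qquad h_j(K_{j-1}(x))=\eta(x)\cos(\lambda_jx),$$
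where $a_j=\lambda_j^{-r'}$. Put $\varepsilon_j=\lambda_j^{-b/H}$. We take the $\lambda_j\geq1$ so large that $\sum a_j\le1/2$ and $\sum\lambda_j^{r-r'}<\infty$. Then $K=\lim K_j$ defines a coefficient $\sigma=K'\circ K^{-1}$ of the required kind, and the $h_j$ are bounded in $L^2[-2,2]$.

Fix $K_{j-1}$ and let $\lambda=\lambda_j\to\infty$, dropping the index from $a,\varepsilon,h$. Then $\sqrt\varepsilon=o(a)$ and $\lambda\delta\to\infty$. A superscript $j$ will refer to the process $K_j(B)$. We make three estimates.

First, $\overline V{}^{j-1}_\varepsilon(h)-I_0^{j-1}(h)=O_{\mathbb P}(\sqrt\varepsilon)=o_{\mathbb P}(a)$, by the uniform bound in Corollary 3.1.

Second, passing from $K_{j-1}$ to $K_j$ changes $\Psi$ by $O(a/(\lambda\delta))$. It changes $h(X_\varepsilon(u))$ by at most $Ca\,|\int\varphi(s)e^{i\lambda B(u-\varepsilon s)}ds|$. The second moment of the last modulus is
$$\iint\varphi(s)\varphi(t)e^{-(\lambda\delta)^2|s-t|^{2H}/2}\,ds\,dt\longrightarrow0 .$$
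The same holds at the scales $2^{-i}\varepsilon$. Hence $\overline V{}^j_\varepsilon(h)-\overline V{}^{j-1}_\varepsilon(h)=o_{\mathbb P}(a)$.

Third, uniformly in $x$,
$$h(K_j)(K_j')^k-h(K_{j-1})(K_{j-1}')^k=a\,\eta\,(K'_{j-1})^{k-1}\big(k\cos^2\lambda x-\sin^2\lambda x\big)+o(a).$$

These estimates and the Riemann–Lebesgue lemma, applied to the occupation density of $B$, give
$$a^{-1}\big(I_0^j(h)-\overline V{}^j_\varepsilon(h)\big)\xrightarrow{\ \mathbb P\ }\frac{k-1}2\int_0^1\eta(B)K'_{j-1}(B)^{k-1}\,du>0 .$$
We can therefore choose $\lambda_j$ so that
$$\mathbb P\big(|\overline V{}^j_{\varepsilon_j}(h_j)-I^j_0(h_j)|>j\sqrt{\varepsilon_j}\big)>1/2 .$$
For fixed $\varepsilon_j$ and $h_j$, both functionals are pathwise continuous under $C^1$ perturbations of $K_j$. If the later frequencies are large enough, the inequality persists for $K$. Banach–Steinhaus now provides $h$.

(3) Here $\theta=x+\delta\bar\omega$ with $\bar\omega=\int\varphi\omega$. By (6), $\operatorname{Var}(\bar\omega+A)-\operatorname{Var}A=-\nu$ and $\operatorname{Cov}(Z,\bar\omega+A)=\varrho$. For $\lambda=\delta\xi\in[-1,1]$ we obtain
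$$\widehat{T_\delta\Phi_\delta}(\xi)=\hat h(\xi)e^{\nu\lambda^2/2}\big(1+\tilde g(i\lambda\varrho)\big)=\hat h(\xi)\Big(1-\frac{k\varrho^2-\nu}2\lambda^2+O(\lambda^4)\Big).$$
Thus $D_1h=\frac12(k\varrho^2-\nu)h''$. $\square$

## 4. Final remark

We have not settled the endpoint $r=1/(2H)$, nor whether this exponent is optimal for $k\le1$. Solutions that reach a zero of $\sigma$ are not covered. No minimax lower bound is claimed for the rates of Theorem 3.2.

## Appendix

We begin with three Gaussian facts.

**Shifts.** Let $f\in C^2_c(\mathbb R)$. The spectral representation of $B$ provides a variable $N_f$ in its Gaussian space such that
$$\operatorname{Cov}(N_f,B(t)-B(s))=f(t)-f(s),\qquad\operatorname{Var}N_f=c_H\int|y|^{1+2H}|\hat f(y)|^2dy .$$
In particular $\operatorname{Var}N_{f(\cdot/a)}=a^{-2H}\operatorname{Var}N_f$. By extension and projection, every $f\in C^2[-1,1]$ with $f(0)=0$ has the form $\operatorname{Cov}(N',\omega(\cdot))$, with $N'$ in the Gaussian space of $\omega$ and
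$$\|N'\|_{\mathbb P}\le C\|f\|_{C^2}. \tag{A.1}$$

Let $F\ge0$ be a functional of the path on $[a,6a]$. Choose $f$ with $f(0)=0$ and $f=1$ on $[1,6]$. Put $N'=N_{f(\cdot/a)}$ and $v=\operatorname{Var}N'=Ca^{-2H}$. The Cameron–Martin formula gives
$$\int\mathbb EF(x+B)\,dx=\mathbb E\Big[F(B)\int e^{xN'-x^2v/2}dx\Big]\ge\sqrt{2\pi/v}\ \mathbb EF(B).$$
Therefore
$$\mathbb EF(B)\le Ca^{-H}\int\mathbb EF(x+B)\,dx. \tag{A.2}$$

**Distant windows.** Take $\varepsilon=1$ and $t\ge4$, and let $G=B(t)-B(0)$. Then
$$\begin{aligned}\operatorname{Cov}(G,\omega_t(s))&=-\tfrac12|s|^{2H}+\tfrac12\big((t-s)^{2H}-t^{2H}\big),\\ \operatorname{Cov}(G,\omega_0(s))&=\ \ \tfrac12|s|^{2H}-\tfrac12\big((t+s)^{2H}-t^{2H}\big).\end{aligned} \tag{A.3}$$
Together with (A.1), this proves the existence of $A$ in (6). It also shows that the projections of $G$ on the Gaussian spaces of $\omega_t$ and $\omega_0$ are $A(\omega_t)$ and $-A(\omega_0)$, up to errors of norm $O(t^{2H-1})$.

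The binomial series gives
$$\operatorname{Cov}(\omega_t(s),\omega_0(s'))=\sum_{i,j\ge1}c_{ij}t^{2H-i-j}s^is'^j,\qquad|c_{ij}|\le C2^{i+j}.$$
By (A.1), the monomial $s^i$ is represented by a variable of norm at most $Ci^2$. Hence the maximal correlation between the two Gaussian spaces is at most $C\sum|c_{ij}|i^2j^2t^{2H-i-j}\le Ct^{2H-2}$. It is zero when $H=1/2$.

We shall also use
$$\kappa(t)=-\tfrac12\int\chi(s)|t-s|^{2H}ds .$$
This function satisfies $\kappa(0)=\operatorname{Cov}(A,Z)$ and $|\kappa(t)|\le C(1+|t|)^{2H-2}$. For every $\varepsilon$,
$$\operatorname{Cov}\big(Z_\varepsilon(u),B(s)-B(s')\big)=\delta\Big[\kappa\Big(\frac{u-s}\varepsilon\Big)-\kappa\Big(\frac{u-s'}\varepsilon\Big)\Big]. \tag{A.4}$$

**A product inequality.** Let $\mathcal H_1,\mathcal H_2$ be closed subspaces of a Gaussian space, with maximal correlation $\rho\le1/4$. Let $G$ be an element of that space, with projections $G_1,G_2$. Let $F_j$ be complex, square integrable and measurable with respect to $\mathcal H_j$, and put $E_j=\mathbb E[F_je^{iG_j}]/\mathbb E[e^{iG_j}]$. Then
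$$\big|\mathbb E[F_1F_2e^{iG}]\big|\le e^{-\operatorname{Var}G/2}\Big(|E_1E_2|+4\rho\,e^{\operatorname{Var}G_1+\operatorname{Var}G_2}\|F_1\|_{\mathbb P}\|F_2\|_{\mathbb P}\Big). \tag{A.5}$$

It suffices to prove this for polynomials. Let $F_j^*$ be obtained from $F_j$ by replacing each Gaussian argument $N'$ by $N'+i\operatorname{Cov}(N',G)$. Then $\mathbb E[F_1F_2e^{iG}]=e^{-\operatorname{Var}G/2}\mathbb E[F_1^*F_2^*]$ and $\mathbb EF_j^*=E_j$. If $f_n$ are the chaos kernels of $F_j$, the $l$th chaos component of $F^*_j$ has norm at most
$$\sum_{n\ge l}\binom nl\sqrt{l!}\,\|f_n\|\,\|G_j\|_{\mathbb P}^{n-l}\le\|F_j\|_{\mathbb P}\Big(\sum_{m\ge0}\binom{l+m}l\frac{(\operatorname{Var}G_j)^m}{m!}\Big)^{1/2}\le2^{l/2}e^{\operatorname{Var}G_j}\|F_j\|_{\mathbb P}.$$
The two $l$th components have correlation at most $\rho^l$. Since $\sum_{l\ge1}(2\rho)^l\le4\rho$, (A.5) follows.

**Proof of Lemma 3.1.** Assertion (a) follows from (A.2) with $a=u/2$, because $u^{-H}$ is integrable on $[0,1]$.

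For the other assertions, take first $\varepsilon=1$ and define
$$r_{\lambda,F}(t)=\mathbb E\big[e^{i\lambda(B(t)-B(0))}F(\omega_t)\overline{F(\omega_0)}\big].$$
Its modulus is at most $\|F\|_{\mathbb P}^2$. Choose $f$ equal to $0$ on $[-1/4,1/4]$ and to $1$ on $[3/4,5/4]$. For $t\ge4$, the variable $N_{f(\cdot/t)}$ is independent of $(\omega_0,\omega_t)$, has covariance $1$ with $B(t)-B(0)$, and has variance $Ct^{-2H}$. So the conditional variance of $B(t)-B(0)$ given $(\omega_0,\omega_t)$ is at least $t^{2H}/C$. Hence $|r_{\lambda,F}(t)|\le\|F\|^2_{\mathbb P}e^{-\lambda^2t^{2H}/C}$, and
$$\int_0^T|r_{\lambda,F}(t)|\,dt\le C\|F\|_{\mathbb P}^2\big(1+\min(T,|\lambda|^{-1/H})\big). \tag{A.6}$$

Suppose now that $|\lambda|\le1$ and $\tau_\lambda(F)=0$, and that either $H\le1/2$ or $F$ is a function of $Z$. We claim that
$$\int_0^\infty|r_{\lambda,F}(t)|\,dt\le C\|F\|_{\mathbb P}^2. \tag{A.7}$$

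If $H\le1/2$, apply (A.5), for large $t$, to the Gaussian spaces of $\omega_t$ and $\omega_0$, with $G=\lambda(B(t)-B(0))$. If $G_1$ and $G_2$ were replaced by $\lambda A(\omega_t)$ and $-\lambda A(\omega_0)$, then $E_1$ and $E_2$ would become $\tau_\lambda(F)$ and its conjugate, and so would vanish. The map $N'\mapsto e^{iN'}/\mathbb Ee^{iN'}$ is Lipschitz into $L^2(\mathbb P)$ on bounded subsets of a Gaussian space. Thus (A.3) gives $|E_j|\le C|\lambda|t^{2H-1}\|F\|_{\mathbb P}$, and
$$|r_{\lambda,F}(t)|\le C\|F\|_{\mathbb P}^2\,e^{-\lambda^2t^{2H}/2}\big(\lambda^2t^{4H-2}+t^{2H-2}\mathbf 1_{\{H<1/2\}}\big).$$
For $H<1/2$ this is at most $C\|F\|_{\mathbb P}^2t^{2H-2}$, which is integrable at infinity. For $H=1/2$ we use $\int_0^\infty\lambda^2e^{-\lambda^2t/2}dt\le2$.

If $F$ is a function of $Z$, use instead the lines spanned by $Z(\omega_t)$ and $Z(\omega_0)$. In $\tau_\lambda(F)$ one may replace $A$ by $\kappa(0)Z$. By (A.4), $|E_j|\le C|\lambda|t^{2H-2}\|F\|_{\mathbb P}$, while $\rho\le Ct^{2H-4}$. Thus $|r_{\lambda,F}(t)|\le C\|F\|_{\mathbb P}^2t^{2H-4}$, and (A.7) is proved.

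Return to general $\varepsilon$. Split $[2\varepsilon,1]$ into the sets $\Delta_a=[2a,4a]\cap[2\varepsilon,1]$, with $a=1/4,1/8,\dots$. The integral over $\Delta_a$ depends only on the path on $[a,6a]$, and adding a constant to that path does not change $\omega_u$. By (A.2), Plancherel's identity and scaling,
$$\begin{aligned}\mathbb E\Big|\int_{\Delta_a}\Phi(B(u),\omega_u)\,du\Big|^2&\le Ca^{-H}\int\mathbb E\Big|\int_{\Delta_a}e^{i\xi B(u)}\hat\Phi(\xi,\omega_u)\,du\Big|^2d\xi\\&\le Ca^{1-H}\,\varepsilon\int\!\!\int_0^{1/\varepsilon}\big|r_{\delta\xi,\hat\Phi(\xi,\cdot)}(t)\big|\,dt\,d\xi .\end{aligned}$$
The square roots of the factors $a^{1-H}$ are summable. Now (A.6) gives the first bound in (b), since
$$\varepsilon\big(1+\min(\varepsilon^{-1},|\delta\xi|^{-1/H})\big)=\varepsilon+\min(1,|\xi|^{-2\gamma}).$$
The same argument on all the intervals $[2a,4a]$ bounds $\Lambda$, because $\int_0^1e^{-\xi^2t^{2H}/2}dt\le C\min(1,|\xi|^{-2\gamma})$.

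For (c), note that $\|T_\delta\Phi\|_0\le C\|\Phi\|$, and apply the estimate on $\Delta_a$ to $\Phi-T_\delta\Phi$. Use (A.7) for $|\delta\xi|\le1$ and (A.6) for $|\delta\xi|>1$. We get $\|S_\varepsilon(\Phi-T_\delta\Phi)\|_{\mathbb P}\le C\sqrt\varepsilon\|\Phi\|$. The remaining term $\int_0^{2\varepsilon}T_\delta\Phi(B(u))\,du$ has norm at most $C\varepsilon^{1-H/2}\|\Phi\|$, since the density of $B(u)$ is at most $u^{-H}$. $\square$

**Proof of Lemma 3.2.** By Lemma 3.1(c) and the bound $\mathbb E\int_0^1q^2(B)\,du\le C\|q\|_0^2$, we may assume $\hat q\in C_c^\infty$. Put $u_0=u$ and $u_1=\lfloor nu\rfloor/n$. By (4), it is enough to prove
$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}\ \varepsilon^{-1/2}\Big\|\mathcal N_\varepsilon(\Phi_0)-\int_0^1q(B(u_1))g(Z_\varepsilon(u))\,du\Big\|_{\mathbb P}=0 ,$$
as this can be applied at each scale $2^{-i}\varepsilon$.

For small $\varepsilon$, up to a term of norm $O(\varepsilon)$, the difference equals $\frac1{2\pi}\int\hat q(\xi)\int_0^1(U_0-U_1)(u)\,du\,d\xi$, where
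$$U_0(u)=e^{i\xi B(u_0)}\big[g(Z_\varepsilon(u))-\tilde g(i\delta\xi\kappa(0))\big],\qquad U_1(u)=e^{i\xi B(u_1)}g(Z_\varepsilon(u)).$$
The following estimates are uniform for $\xi$ in the support of $\hat q$. Hölder's inequality gives $\|U_0(u)-U_1(u)\|_{\mathbb P}\le C(\delta^2+n^{-H})$. We use this for the pairs $|u-v|\le M\varepsilon$, where $M$ is large.

For the other pairs and $a,b\in\{0,1\}$, apply (A.5) to the lines spanned by $Z_\varepsilon(u)$ and $Z_\varepsilon(v)$, with $G=\xi(B(u_a)-B(v_b))$. It yields
$$\big|\mathbb E[U_a(u)\overline{U_b(v)}]\big|\le|E_1E_2|+C|(u-v)/\varepsilon|^{2H-4}.$$
By (A.4), and because $\tilde g(0)=\tilde g'(0)=0$,
$$|E_1|\le C\delta^2\Big(\Big|\kappa\Big(\frac{u-v_b}\varepsilon\Big)\Big|+\Big|\kappa\Big(\frac{u-u_1}\varepsilon\Big)\Big|\Big),$$
and symmetrically for $E_2$. For fixed $n$ it follows that
$$\varepsilon^{-1}\iint|E_1E_2|\,du\,dv\le Cn\,\delta^4\int_{|t|\le1/\varepsilon}\kappa^2(t)\,dt\longrightarrow0 .$$
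Indeed the last integral is bounded if $H<3/4$, and $\delta^4/\varepsilon\to0$ otherwise. Consequently
$$\limsup_{\varepsilon\to0}\ \sup_\xi\ \varepsilon^{-1}\,\mathbb E\Big|\int_0^1(U_0-U_1)\,du\Big|^2\le CMn^{-2H}+CM^{2H-3}.$$
Let $n\to\infty$ and then $M\to\infty$. $\square$

**Proof of Lemma 3.3.** Only small $\delta$ need be considered. By (7), $T_\delta\Phi_\delta=\Theta_\delta P_\delta f$, where
$$P_\delta f(x)=\mathbb E\,\Phi_\delta(x+\delta A,\omega)$$
and $\Theta_\delta$ is the Fourier multiplier $\mathbf 1_{\{|\delta\xi|\le1\}}e^{\alpha\delta^2\xi^2}$, with $\alpha=\operatorname{Var}A/2$.

We first expand $P_\delta$. Neither $f$ nor $|\cdot|^k$ is smooth, so we shall take their arguments as new variables of integration. Put $n=\lfloor\gamma\rfloor\ge1$, $\theta_0=x-\delta A$, $\theta_1=\theta$ and $p_1=f$. For $p_0\in L^2$ and $\delta$ of either sign, let
$$\beta(\delta):=\langle P_\delta f,p_0\rangle=\frac1{m_k}\mathbb E\int p_0(\theta_0)p_1(\theta_1)|\Psi|^k\,dx .$$
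The symmetry $(\omega,A)\mapsto(-\omega,-A)$ shows that $\beta$ is even.

We claim that for $i\in\{0,1\}$ there are differential operators $L^i_j$, of order at most $j$ and with bounded coefficients, such that
$$\Big|\beta(\delta)-\sum_{j=0}^n\delta^j\langle p_i,L^i_jp_{1-i}\rangle\Big|\le C|\delta|^s\|p_i\|_0\|p_{1-i}\|_s,\qquad n\le s\le r. \tag{A.8}$$

*Change of variables.* Write $\omega=\omega^\circ+Ze$ and $A=A^\circ+\kappa(0)Z$, where $e(s)=\operatorname{Cov}(\omega(s),Z)$. The pair $(\omega^\circ,A^\circ)$ is independent of $Z$, and $M^\circ=\|\omega^\circ\|_\infty+|A^\circ|$ has Gaussian tails. Condition on this pair, denote the value of $Z$ by $z$, and consider
$$\Pi_\delta(x,z)=\big(\theta_i,\ \Psi/K'(\theta_i)\big).$$
By (8), $\Pi_0$ is the identity. Moreover the $C^r$ norm of $\Pi_\delta-\mathrm{id}$, as a function of $(x,z,\delta)\in\mathbb R\times[-z_0,z_0]\times[-1,1]$, is at most $C(1+z_0+M^\circ)^C$.

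Fix a small $\delta_0>0$ and put $\ell=\log(1/\delta_0)$. Suppose that $|\delta|\le\delta_0$ and $M^\circ\le\ell$. Since $r>1$, both $\Pi_\delta-\mathrm{id}$ and its differential in $(x,z)$ have norm at most $1/2$ on the strip $|z|\le\ell+1$. By the contraction principle, each $(y,\zeta)$ with $|\zeta|\le\ell$ has a unique preimage in this strip, at distance at most $1/2$. These preimages cover the strip $|z|\le\ell-1$. By the implicit function theorem, the preimage is a $C^r$ function of $\delta$, and its displacement from $(y,\zeta)$ has $C^r$ norm at most $C(1+|\zeta|+M^\circ)^C$.

The Jacobian of $\Pi_\delta$ is $\Delta/K'(\theta_i)$, where
$$\Delta=\partial_x\theta_i\,\partial_z\Psi-(\delta^{-1}\partial_z\theta_i)(\delta\,\partial_x\Psi).$$
No derivative is lost here. Indeed
$$\partial_z\Psi=\int\chi\,e\,K'(x+\delta\omega),\qquad\delta\,\partial_x\Psi=\int\chi\,K'(x+\delta\omega),\qquad\delta^{-1}\partial_z\theta_1=\frac{\int\varphi\,e\,K'(x+\delta\omega)}{K'(\theta_1)},$$
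while $\partial_x\theta_1$ is given by (9), $\partial_x\theta_0=1$ and $\delta^{-1}\partial_z\theta_0=-\kappa(0)$. So $\Delta$ is $C^r$, with polynomial bounds as above, and it is bounded below on the strip.

The region not covered by the change of variables lies in $\{M^\circ>\ell\}\cup\{|z|>\ell-1\}$. By (9) and the Cauchy–Schwarz inequality in $x$, its contribution to $\beta(\delta)$ is $O(\delta_0^m)\|p_0\|_0\|p_1\|_0$ for every $m$. The rest equals
$$\frac1{m_k}\mathbb E\Big[\mathbf 1_{\{M^\circ\le\ell\}}\int_{|\zeta|\le\ell}|\zeta|^k\int p_i(y)\,p_{1-i}(y+d_\delta)\,w_\delta\,dy\,d\zeta\Big]. \tag{A.9}$$
Here
$$d_\delta=\theta_{1-i}-\theta_i,\qquad w_\delta=\frac{K'(y)^{k+1}e^{-z^2/2}}{\sqrt{2\pi}\,\Delta}$$
are evaluated at the preimage of $(y,\zeta)$, and $d_\delta$ vanishes at $\delta=0$. Uniformly in $y$, their $C^r$ norms in $\delta$ are at most $C(1+|\zeta|+M^\circ)^C$, with an additional factor $e^{-\zeta^2/4}$ for $w_\delta$.

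*Taylor expansion.* If $d(y)$ is measurable and $|d|\le D$, then
$$\Big|p(y+d)-\sum_{l=0}^np^{(l)}(y)\frac{d^l}{l!}\Big|\le D^{n-1}\int_{|t|\le D}\big|p^{(n)}(y+t)-p^{(n)}(y)\big|\,dt .$$
For $n\le s\le n+1$, the right-hand side has $L^2(dy)$ norm at most $CD^s\|p\|_s$. Insert this in (A.9), and expand each $w_\delta d_\delta^l$ to order $n$ in $\delta$, with remainder $O(|\delta|^r)$. Since $d_\delta$ vanishes at $0$, only the terms with $l\le j$ contribute to the coefficient of $\delta^j$.

All the bounds are integrable with respect to $\zeta$ and the law of $(\omega^\circ,A^\circ)$. The Taylor coefficients at $\delta=0$ do not depend on $\ell$. We may therefore remove the two cutoffs from them, at a cost smaller than every power of $\delta_0$. Taking $\delta=\pm\delta_0$ proves (A.8).

*Conclusion.* For smooth $p_0,p_1$, inequality (A.8) with $s=r$ identifies its coefficients as the Taylor coefficients of $\beta$. Hence they do not depend on $i$, and they vanish for odd $j$. For $j\le J$, let $Q_j:L^2\to\mathcal W^{-2j}$ be the adjoint of $L^1_{2j}$; then $Q_0f=q$. Taking $(i,s)=(1,\gamma)$ and $(i,s)=(0,r)$ in (A.8), we get
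$$\Big\|P_\delta f-\sum_{j\le J}\delta^{2j}Q_jf\Big\|_{-\gamma}\le C\delta^\gamma\|f\|_0,\qquad\Big\|P_\delta f-\sum_{j\le J}\delta^{2j}Q_jf\Big\|_0\le C\delta^r\|f\|_r .$$
By density, the first norm is $o(\delta^\gamma)$ for each fixed $f$.

It remains to apply $\Theta_\delta$, which is uniformly bounded on $\mathcal W^{-\gamma}$. Let $m=J-j$, so that $2m\le\gamma-2j<2m+2$. Then
$$\Big|\Theta_\delta(\xi)-\sum_{l=0}^m\frac{(\alpha\delta^2\xi^2)^l}{l!}\Big|\le C\min\big(|\delta\xi|^{2m},|\delta\xi|^{2m+2}\big).$$
The right-hand side is at most $C|\delta\xi|^{\gamma-2j}$, and it is $o(\delta^{\gamma-2j})$ for fixed $\xi$. Applied to $\delta^{2j}Q_jf$, this error has $\mathcal W^{-\gamma}$ norm at most $C\delta^\gamma\|f\|_0$, and $o(\delta^\gamma)$ by dominated convergence. The lemma follows with
$$D_j=\sum_{l=0}^j\frac{(-\alpha\,\partial_x^2)^l}{l!}\,Q_{j-l}.\qquad\square$$
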